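\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{Flow numbers determine a normed plane,\\
and counterexamples to the unimodality conjecture\\ for $p$-normed flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A nowhere-zero $r$-flow in a normed plane is a flow whose values are vectors with norms between $1$ and $r-1$. The least possible $r$ is the flow number of the graph in that plane. It was recently asked whether two planes in which every bridgeless graph has the same flow number must be linearly isometric. We prove that they must, with no assumptions on the norms, and that cubic graphs suffice. We also construct graphs which have a unit vector flow in the Euclidean plane, but not in $\ell_{3/2}^2$ or $\ell_3^2$. They disprove the conjecture that the $\ell_p$ flow number of a graph is a unimodal function of~$p$.
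\end{abstract}

\tableofcontents

\section{Introduction}

Flow numbers in Euclidean spaces were introduced by Mattiolo, Mazzuoccolo, Rajn\'ik and Tabarelli~\cite{MMRT}, and were later extended to other norms \cite{GKMRR,LLLS,VFAN}. Two open problems concern the dependence on the norm. The first is question~(3) in \cite[Section~6]{VFAN}:

\begin{question}[determining the norm]\label{q:norm}
Let $X$ and $Y$ be normed planes with $\phi_X(G)=\phi_Y(G)$ for every bridgeless graph $G$. Are $X$ and $Y$ linearly isometric?
\end{question}

The second is due to G\'aborik, Kurz, Mazzuoccolo, Rajn\'ik and Rieg \cite[Section~6]{GKMRR}; see also the account of Rieg's thesis in \cite[Section~5.2]{LLLS}. Li, Li, Luo and Su \cite[Conjecture~5.1]{LLLS} proposed it with $p_0=2$. We state the planar case.

\begin{conj}[unimodality]\label{c:uni}
For every bridgeless graph $G$ there is $p_0$ such that $p\mapsto\phi_{2,p}(G)$ is non-decreasing on $[1,p_0]$ and non-increasing on $[p_0,\infty]$.
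\end{conj}

Our graphs are finite and may have parallel edges. An \emph{$X$-flow} gives each edge of an oriented graph a vector of $X$, so that inflow equals outflow at every vertex. The \emph{flow number} $\phi_X(G)$ is the least $r$ such that $G$ has an $X$-flow with all norms in $[1,r-1]$; for bridgeless $G$ it exists by compactness. Thus $\phi_X(G)=2$ means that $G$ has a \emph{unit flow}, one in which all values have norm~$1$. For $X=\ell_p^2$ we write $\phi_{2,p}$.

The basic example is $\phi_{2,p}(K_4)=1+2^{\min(1/p,\,1-1/p)}$~\cite{LLLS}. This function is unimodal, and it does not separate conjugate exponents. It is also pointed out in~\cite{VFAN} that the class of cubic graphs with flow number exactly $2$ reveals little about the norm. In this paper we answer Question~\ref{q:norm}, using cubic graphs with flow number close to~$2$.

\begin{theorem}\label{t:main}
Let $X$ and $Y$ be normed planes. If $\phi_X(G)=\phi_Y(G)$ for every bridgeless cubic graph~$G$, then $X$ and $Y$ are linearly isometric.
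\end{theorem}

If larger degrees are allowed and one of the planes is strictly convex, then unit flows are already enough. Below, $d(X,Y)=\min\|T\|\,\|T^{-1}\|$ is the Banach--Mazur distance, where $T$ ranges over the linear isomorphisms $X\to Y$.

\begin{theorem}\label{t:unit}
For every normed plane $X$ and integer $N>10$ there is a graph $G_N(X)$ which has a unit $X$-flow and the following property. If the unit circle of a normed plane $Y$ contains no segment of length $1$, and $G_N(X)$ has a unit $Y$-flow, then
\[
d(X,Y)\le\frac{N+10}{N-10}.
\]
\end{theorem}

\begin{corollary}\label{cor:uni}
There is a graph $G$ with $\phi_{2,2}(G)=2$, $\phi_{2,3/2}(G)>2$ and $\phi_{2,3}(G)>2$. Hence Conjecture~\ref{c:uni} is false.
\end{corollary}

These results are flow analogues of the Beckman--Quarles theorem on maps preserving unit distance~\cite{BQ}, which Geh\'er~\cite{Geher} extended to normed planes whose unit circle has no segment longer than~$1$. From that subject we borrow the use of triangular lattices, and of the Moser spindle~\cite{Moser} to stop a rhombus from folding. Unit distance drawings are dual to flows only for planar graphs, so those theorems do not transfer directly. Graphs which have a Euclidean unit flow in the plane but no nowhere-zero $3$-flow go back to Thomassen~\cite{Thomassen}.

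We begin with the simplest case of Theorem~\ref{t:main}: the graph $K_4$ recognizes the planes whose unit ball is a parallelogram. This is essentially Petty's theorem on four equidistant points~\cite{Petty}. We prove it by labeling the unit circle, since the labeling will be needed again.

\section{Hexagons, odd wheels and $K_4$}

Fix a normed plane with unit ball $B$ and unit circle $S$. A \emph{hexagon} is a sequence $h=(h_i)_{i\in\Z}$ of unit vectors with
\[
h_{i+1}=h_i+h_{i+2}.
\]
Then $h_{i+3}=-h_i$, and $h_0,\dots,h_5$ are the vertices of an affinely regular hexagon, in cyclic order. Any two unit vectors at distance $1$ are the vertices $h_0,h_1$ of a unique hexagon. Shifting or reversing the indices will be called \emph{renumbering}. We put
\[
d_i=h_i+h_{i+1},\qquad |h|=|\det(h_0,h_1)|.
\]
The number $|h|$ is positive and is unchanged by renumbering. Since $d_i=2h_i+h_{i+2}$, we have $\|d_i\|\ge1$. We will also use that
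\begin{equation}\label{e:cone}
s,t\ge0,\quad \|sh_i+th_{i+1}\|=1\qquad\Longrightarrow\qquad s\le1,\quad t\le1,\quad s+t\ge1 .
\end{equation}
This follows from the triangle inequality: adding $th_{i-1}$ to the vector gives $(s+t)h_i$, and adding $sh_{i+2}$ gives $(s+t)h_{i+1}$.

Call a hexagon \emph{good} if none of its sides is contained in $S$, that is, if $\|d_i\|<2$ for all~$i$. The next two lemmas are forms of classical facts about intersections of circles (see the survey~\cite{MSW}).

\begin{lemma}\label{l:split}
Let $h$ be a good hexagon. Up to order, the only ways to write $h_i$ and $d_i$ as sums of two unit vectors are $h_i=h_{i-1}+h_{i+1}$ and $d_i=h_i+h_{i+1}$. In particular, a hexagon which shares a vertex with $h$ is a renumbering of~$h$.
\end{lemma}

\begin{proof}
In both cases the summands $a,b$ satisfy $\|a+b\|<2$ and $\|a-b\|<2$. Choose coordinates with $a=(1,1)$ and $b=(1,-1)$, so that $(1,0)$ and $(0,1)$ are interior points of~$B$. Let $\ell(t)$ be the coordinate length of the horizontal chord of $B$ at height~$t$. This function is even and concave, with $\ell(0)>2$ and $\ell(1)=2$. So $\ell(t)>2$ for $|t|<1$, and $\ell(t)<2$ for $|t|>1$.

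Suppose that $a'+b'=(2,0)$ with $a',b'\in S$. Then $a'$ and $-b'$ lie at the same height $t$ and differ by $(2,0)$. If $|t|>1$, the chord is too short. If $|t|<1$, the line meets $S$ only at the ends of the chord, which are too far apart. Hence $t=\pm1$ and $a'\in\{a,b\}$.
\end{proof}

Let $P$ be the set of pairs $(u,v)\in S\times S$ with $\|u-v\|=1$ and $\det(u,v)>0$. It is compact, because unit vectors at distance $1$ are never parallel. An \emph{$\eps$-walk} is a sequence of unit vectors in which consecutive distances lie in $[1-\eps,1+\eps]$.

\begin{lemma}\label{l:walk}
Every unit vector is a vertex of a hexagon, and $P$ is connected. For every $\eps>0$, any two unit vectors are joined by an $\eps$-walk with a positive even number of steps, and there is a closed $\eps$-walk of odd length at least~$3$.
\end{lemma}

\begin{proof}
Fix $u\in S$, and take positively oriented coordinates with $u=(1,0)$. Let $\tau$ be the greatest height of a point of~$B$. The chord length $\ell(t)$ is continuous and concave on $[0,\tau]$, and $\ell(0)=2$. We look for the points $v$ of positive height with $v,v-u\in S$. If $\ell(\tau)\le1$, there is exactly one $t$ with $\ell(t)=1$, and the right end of that chord is the only solution. If $\ell(\tau)>1$, the solutions form a segment at height~$\tau$. Thus the projection $P\to S$ is onto and has connected fibres. As $P$ is compact and $S$ is connected, $P$ is connected.

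Given $u,u'\in S$, we can therefore find $(u_0,v_0),\dots,(u_k,v_k)\in P$ with $k\ge1$, $u_0=u$, $u_k=u'$ and $\|u_{j+1}-u_j\|\le\eps$. Then $u_0,v_0,u_1,v_1,\dots,v_{k-1},u_k$ is an $\eps$-walk with $2k$ steps. When $\|u-u'\|=1$, one more step closes it.
\end{proof}

\begin{lemma}\label{l:good}
Suppose that $B$ is not a parallelogram. Then there are infinitely many good hexagons, and the supremum of $|h|$ over good hexagons equals its maximum over all hexagons.
\end{lemma}

\begin{proof}
Call a maximal segment of $S$ \emph{long} if its length in the norm is at least~$1$. There are finitely many of these, since $S$ is rectifiable. If there are none, every hexagon is good and we are done. Every segment $[a,b]\subset S$ has length less than~$2$. Otherwise all four points $(\pm a\pm b)/2$ would lie on $S$, and $B$ would be the parallelogram with vertices $\pm a,\pm b$.

If $h$ is not good, then after renumbering $[h_0,h_1]$ lies in a long segment~$I$. The vertices $\pm h_2$ are parallel to $I$, and each of the other four is an end of a segment of length $1$ in~$S$. A point of a long segment sufficiently close to its midpoint is not such an end, and only finitely many unit vectors are parallel to long segments. So infinitely many unit vectors lie only in good hexagons.

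For $h$ as above, $|h|=|\det(h_0,h_2)|$ depends only on~$I$. Hence $|h|$ takes finitely many values on hexagons which are not good. By Lemma~\ref{l:walk}, its values on all hexagons form a compact interval. If the interval is a point, any good hexagon attains it. Otherwise good hexagons attain all but finitely many of its points.
\end{proof}

Now fix a good hexagon $h$, and give the \emph{label} $(-1)^i$ to every vector in the open cone spanned by $h_i$ and~$h_{i+1}$. Reading off a discrete flow from a labeling of unit vectors is an idea of Jain~\cite{OPG}.

\begin{lemma}\label{l:label}
Two unit vectors at distance $1$ which are not vertices of $h$ have opposite labels.
\end{lemma}

\begin{proof}
First let $x,y$ be unit vectors in the same open cone, and write $x-y=ah_i+bh_{i+1}$. By~\eqref{e:cone}, we have $|a|<1$, $|b|<1$ and $|a+b|\le1$. So $x-y$ lies in the convex hull of $h$ and is not a vertex. As $h$ is good, $\|x-y\|<1$.

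The two vectors in the statement are consecutive vertices of a hexagon $g$, which shares no vertex with $h$ by Lemma~\ref{l:split}. We have just seen that an open cone cannot contain $g_j$ and~$g_{j+1}$. It cannot contain $g_j$ and $g_{j+2}$, since it would contain their sum $g_{j+1}$, and it cannot contain opposite vectors. So each of the six cones contains exactly one vertex of $g$, and consecutive vertices lie in adjacent cones.
\end{proof}

Consider a wheel with its rim oriented cyclically. A flow on it is given by an arbitrary cyclic sequence of values on the rim, with the consecutive differences on the spokes. By Lemma~\ref{l:walk}, odd wheels have flow numbers arbitrarily close to $2$ in every plane (for the Euclidean values see~\cite{Wheels}). The smallest odd wheel is~$K_4$.

\begin{lemma}\label{l:K4}
The graph $K_4$ has a unit flow if and only if $B$ is a parallelogram.
\end{lemma}

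\begin{proof}
In $\ell_\infty^2$, put $(1,0),(1,1),(0,1)$ on the rim. Now suppose that $B$ is not a parallelogram and a unit flow exists. By Lemmas~\ref{l:split} and~\ref{l:good}, some good hexagon avoids its three rim values. By Lemma~\ref{l:label}, their labels alternate around a triangle, which is impossible.
\end{proof}

\section{Graphs which distinguish normed planes}

A \emph{link} is a graph with two terminals $s$ and~$t$. It \emph{carries} a vector $w$ if its edges can be given unit values so that flow is conserved at every other vertex and the net flow from $s$ to $t$ is~$w$.

For example, a \emph{bundle} of $K\ge2$ parallel edges carries exactly the vectors with $\|w\|\le K$. For $K=2$ this holds because $\|w-u\|$, for $u\in S$, takes every value between $\bigl|\|w\|-1\bigr|$ and $\|w\|+1$. For larger $K$, subtract a unit vector in the direction of $w$ and use induction.

\subsection{The clock}

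Our main tool is a network which receives one vertex of a hexagon and emits all six vertices, in cyclic order, as many times as we wish.

\subsubsection*{Construction}

The \emph{diamond} is $K_4$ with the edge between the terminals removed. Let $D$ be the link obtained by joining in series a diamond and a copy of $K_4$ with two of its vertices as terminals. It plays the role of the Moser spindle.

\begin{lemma}\label{l:D}
In every normed plane, $D$ carries $h_0+h_1$ for every hexagon~$h$. If the unit ball is not a parallelogram, then $D$ carries neither $0$ nor any unit vector.
\end{lemma}

\begin{proof}
Let $a,b$ be the inner vertices of the diamond. Putting $h_0$ on $sa$ and $bt$, $h_1$ on $sb$ and $at$, and $h_2$ on $ba$ shows that the diamond carries $d_0=h_0+h_1$. On the connected set $P$, the function $\|d_0-u-v\|$ takes the values $0$ and $2\|d_0\|\ge2$. So it equals $1$ at some $(u,v)$. Then $K_4$ carries $d_0$, with $u+v$ on its diamond and $d_0-u-v$ on the edge between its terminals.

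If $D$ carries $w$, so do both of its parts. If $w=0$, the second part gives a unit flow on~$K_4$. If $\|w\|=1$, the first part gives one when the missing edge is restored. Now apply Lemma~\ref{l:K4}.
\end{proof}

A \emph{clock} of length $n$ has vertices $p_i,q_i,r_i$ for $0\le i\le n$, and a \emph{sink}~$z$. Put $p_{n+1}=q_{n+1}=z$. The connections are:
\begin{itemize}
\item an \emph{input} edge entering $p_0$, and an edge $p_0q_0$;
\item for $0\le i\le n$, edges $p_ir_i$, $q_ir_i$, $q_iq_{i+1}$, and a copy of $D$ from $r_i$ to $p_{i+1}$;
\item for $1\le i\le n$, an edge $o_i$ leaving $p_i$, called an \emph{outlet}.
\end{itemize}
The other ends of the input and the outlets will be specified when the clock is used.

\subsubsection*{Values}

For a hexagon $h$, the \emph{standard values} are as follows.
\[
\begin{array}{ccccccc}
\toprule
\text{input} & p_0q_0 & p_ir_i & q_ir_i & q_iq_{i+1} & D\text{ from }r_i & o_i\\
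\midrule
h_2 & h_3 & h_{i+1} & h_{i+2} & h_{i+4} & d_{i+1} & h_i\\
\bottomrule
\end{array}
\]
Flow is conserved at every $p_i$, $q_i$ and~$r_i$. By Lemma~\ref{l:D}, these values extend to unit values inside the copies of $D$, in any normed plane.

\subsubsection*{Verification}

\begin{lemma}\label{l:clock}
Suppose that the unit ball is not a parallelogram. Give a clock unit values which are conserved at all its vertices other than~$z$. If the input is a vertex of a good hexagon $h$, then, after renumbering $h$, every outlet $o_i$ has value~$h_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:split}, we can renumber so that the input, $p_0r_0$ and $p_0q_0$ have values $h_2$, $h_1$ and~$h_3$. We show by induction on $i$ that the values in the table are forced.

At step $i$, the vertex $q_i$ receives $h_{i+3}$, so its outgoing edges have values $h_{i+2}$ and $h_{i+4}$ in some order. If $i\ge1$, the vertex $p_i$ receives $d_i$, so its outgoing edges have values $h_i$ and $h_{i+1}$ in some order. If $i=0$, we already know that $p_0r_0$ has value~$h_1$. In either case, the copy of $D$ leaving $r_i$ carries one of
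\[
h_i+h_{i+2}=h_{i+1},\qquad h_i+h_{i+4}=h_{i+5},\qquad h_{i+1}+h_{i+4}=0,\qquad h_{i+1}+h_{i+2}=d_{i+1}.
\]
Lemma~\ref{l:D} excludes the first three. The fourth gives the standard values, so $p_{i+1}$ receives $d_{i+1}$ and $q_{i+1}$ receives~$h_{i+4}$.
\end{proof}

For an integer $N>10$, let
\[
M=\{m\in\Z^2\setminus\{0\}:|m_0|,|m_1|\le N\},\qquad m\cdot h=m_0h_0+m_1h_1 .
\]
The standard values of the outlets include $\pm h_0$ and $\pm h_1$ periodically. We may therefore fix a clock length and pairwise disjoint sets of outlets $O_m$, $m\in M$, depending only on $N$, such that the standard values in $O_m$ sum to $m\cdot h$ for every~$h$.

These lattice vectors control the norm approximately. Let $g$ and $h$ be hexagons in $X$ and $Y$, and let $T\colon X\to Y$ be the linear map with $Tg_i=h_i$. By~\eqref{e:cone}, the coordinates of any $w\in X$ in the basis $g_0,g_1$ have absolute value at most $2\|w\|_X$. Rounding them to the nearest integers, we find for every $w$ with $\|w\|_X=N/2$ an $m\in M$ such that
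\begin{equation}\label{e:round}
\|w-m\cdot g\|_X\le1,\qquad \|Tw-m\cdot h\|_Y\le1 .
\end{equation}

\subsection{Coupled clocks: counterexamples to unimodality}

\subsubsection*{Construction}

Fix a hexagon $g$ in $X$, and put $k_m=\lceil\|m\cdot g\|_X\rceil$. The graph $G_N(X)$ has one main clock, and one sufficiently long auxiliary clock for each $m\in M$. All the clocks share the sink $z$, and all their inputs start at~$z$.

For each $m$ add a vertex $c_m$, joined to $z$ by two parallel edges. It receives the outlets $O_m$ of the main clock. It also receives $k_m$ outlets of the auxiliary clock for $m$, all with indices divisible by~$6$. The remaining outlets end at~$z$.

\subsubsection*{Values}

Give the main clock the standard values for~$g$. For the auxiliary clock for $m$, use a hexagon whose vertex with index $0$ is $-(m\cdot g)/\|m\cdot g\|_X$. The vector received by $c_m$ has norm $k_m-\|m\cdot g\|_X<1$, so the two edges to $z$ can carry it. Flow is now conserved everywhere except possibly at $z$, and hence also at~$z$. This is a unit $X$-flow. In particular, $G_N(X)$ is bridgeless.

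\subsubsection*{Verification}

\begin{proof}[Proof of Theorem~\ref{t:unit}]
The unit ball of $Y$ is not a parallelogram, and every hexagon in $Y$ is good. So Lemma~\ref{l:clock} applies to every clock in a unit $Y$-flow. Let $h$ be the hexagon of the main clock. Then $c_m$ receives $m\cdot h+k_mu_m$ for some unit vector $u_m$, and this sum has norm at most~$2$. Hence
\[
\bigl|\,\|m\cdot h\|_Y-\|m\cdot g\|_X\bigr|\le3\qquad(m\in M).
\]
By~\eqref{e:round}, the linear map with $Tg_i=h_i$ satisfies $\bigl|\|Tw\|_Y-N/2\bigr|\le5$ whenever $\|w\|_X=N/2$. Thus $\|T\|\,\|T^{-1}\|\le(N+10)/(N-10)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uni}]
Take $G=G_{200}(\ell_2^2)$. The planes $\ell_{3/2}^2$ and $\ell_3^2$ are strictly convex. By the standard formula $d(\ell_2^2,\ell_q^2)=2^{|1/2-1/q|}$, both are at distance $2^{1/6}$ from~$\ell_2^2$. Since $2^{1/6}>1.12>210/190$, the graph has no unit flow in either of them.
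\end{proof}

\subsection{Passing to cubic graphs}

Our networks have vertices of large degree. They can be removed if we allow a small error in the norms. In this subsection $\eps>0$ is small, and a vector is \emph{near-unit} if its norm is $1+O(\eps)$, with an absolute implied constant.

\begin{lemma}\label{l:cubic}
Suppose that $G$ has an $X$-flow with all norms in $[1-\eps,1+\eps]$. Then there is a bridgeless cubic graph $G'$ such that $\phi_X(G')\le2+O(\eps)$, and $\phi_Y(G)\le\phi_Y(G')$ for every normed plane~$Y$.
\end{lemma}

\begin{proof}
A \emph{piece} is a graph with dangling edges, with all vertices of degree $3$, and with near-unit values conserved at every vertex. Its \emph{boundary} is the list of outgoing values on the dangling edges. Two dangling edges with opposite values can be joined into one edge.

It suffices to replace each non-isolated vertex of $G$, with outgoing values $x_1,\dots,x_k$, by a piece with this boundary. The resulting cubic graph $G'$ has a near-unit flow, so it is bridgeless. Moreover, any $Y$-flow on $G'$ restricts to a flow on the edges of~$G$.

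Let $x,y$ have norms in $[1-2\eps,1+2\eps]$, and let $\|\delta\|\le\eps$. We first build a piece with boundary
\begin{equation}\label{e:ladder}
x,\quad -(x+\delta),\quad -y,\quad y+\delta .
\end{equation}
Lemma~\ref{l:walk} gives a sequence $x=w_0,\dots,w_l=y$, with $l\ge1$, whose terms and consecutive differences are near-unit. Take two paths with $l$ vertices and a dangling edge at each end. Number the edges of each path $0,\dots,l$, direct them towards edge $0$, and give edge $j$ the value $w_j$ in the first path and $-(w_j+\delta)$ in the second. Join corresponding vertices by edges with values $w_j-w_{j-1}$, directed from the first path to the second. This ladder has boundary~\eqref{e:ladder}.

Since $k\ge2$, we can choose unit vectors $a_1,\dots,a_k$ which split into opposite pairs and at most one triple with sum zero. This list is the boundary of a piece $A$: use one vertex for the triple, and two vertices joined by two parallel edges for each pair.

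Move each $x_i$ to $a_i$ in one or more steps of norm at most $\eps$, through vectors with norms in $[1-\eps,1+\eps]$. All the steps together sum to $\sum a_i-\sum x_i=0$. By the Steinitz lemma~\cite{GS}, vectors of norm at most $\eps$ in a normed plane which sum to zero can be ordered so that every partial sum has norm at most~$2\eps$. Let $\delta_1,\dots,\delta_L$ be such an ordering of the steps, with partial sums $s_0=0,s_1,\dots,s_L=0$.

For the step $\delta_j$, going from $x$ to $x+\delta_j$, take a ladder with boundary
\[
x,\quad -(x+\delta_j),\quad -(a_1+s_{j-1}),\quad a_1+s_j .
\]
The last two entries cancel cyclically in~$j$. The first two cancel along the route from $x_i$ to $a_i$, leaving $x_i$ and~$-a_i$. Join all the cancelling edges, and attach $A$ to cancel the vectors~$-a_i$. The boundary that remains is $x_1,\dots,x_k$.
\end{proof}

\subsection{A wheel of clocks: arbitrary norms}

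If the unit circle has long segments, a flow may feed a clock with a hexagon which is not good, and Lemma~\ref{l:clock} says nothing about it. To deal with this we place many clocks around an odd wheel. The labeling of Lemma~\ref{l:label} then forces one of their inputs to be close to a good hexagon of our choice.

\subsubsection*{Construction}

Fix $N>10$. For a hexagon $g$ in $X$, the \emph{probe} $\Pi_g$ is the following link. Take a clock. For each $m\in M$, let the outlets $O_m$ end at a new vertex $c_m$, and join $c_m$ to $z$ by a bundle of
\[
K_m=\lceil\|m\cdot g\|_X\rceil+1
\]
edges. The other outlets end at~$z$. The terminals are the tail of the input edge and~$z$. Since $2\le K_m\le2N+1$, there are only finitely many different probes for a given~$N$.

For small $\eps>0$, take a closed $\eps$-walk $x_1,\dots,x_n$ of odd length in~$X$. For each $j$, choose a hexagon $g^j$ with $g^j_2=x_j$. Let $W_\eps$ be the wheel with $n$ spokes in which the $j$th rim edge is replaced by~$\Pi_{g^j}$.

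\subsubsection*{Values}

The standard values show that $\Pi_g$ carries $g_2$ in~$X$. Let the $j$th probe carry $x_j$, and put the consecutive differences on the spokes. We obtain an $X$-flow on $W_\eps$ with all norms in $[1-\eps,1+\eps]$.

\subsubsection*{Verification}

\begin{lemma}\label{l:contract}
Suppose that the unit ball of $Y$ is not a parallelogram, and that $\phi_Y(G)\le\phi_X(G)$ for every bridgeless cubic graph~$G$. Then for every good hexagon $h$ in $Y$ there is a linear map $T\colon X\to Y$ with $\|T\|\le1$ which takes some hexagon of $X$ onto~$h$.
\end{lemma}

\begin{proof}
Fix~$N$. By Lemma~\ref{l:cubic} and the hypothesis, $W_\eps$ has a $Y$-flow with all norms in $[1,1+O(\eps)]$. Let $y_1,\dots,y_n$ be its values on the input edges of the probes. The net flow through the $j$th probe is $y_j$, so $y_j-y_{j+1}$ is the value of a spoke, up to sign.

Label vectors of $Y$ using~$h$. For every $\eta>0$ there is $\delta>0$ with the following property: if $\|y\|$, $\|y'\|$ and $\|y-y'\|$ lie in $[1,1+\delta]$, and $y,y'$ are at distance at least $\eta$ from all vertices of $h$, then $y$ and $y'$ are labeled and their labels are opposite. Indeed, the cones are open, so a convergent sequence of exceptions with $\delta\to0$ would contradict Lemma~\ref{l:label}.

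As $n$ is odd, the labels of $y_1,\dots,y_n$ cannot alternate. Hence, for all sufficiently small $\eps$, some $y_j$ is within $\eta$ of a vertex of~$h$.

Let $\eta$ and $\eps$ tend to $0$, selecting such a probe each time. There are finitely many probes, so along a subsequence the selected probe is always the same graph $\Pi_g$, and the values on its edges converge. In the limit all values are unit vectors, and the input is a vertex of~$h$. By Lemma~\ref{l:clock}, after renumbering $h$, the vertex $c_m$ receives $m\cdot h$. Therefore
\[
\|m\cdot h\|_Y\le K_m\le\|m\cdot g\|_X+2\qquad(m\in M).
\]
By~\eqref{e:round}, the linear map with $Tg_i=h_i$ satisfies $\|Tw\|_Y\le N/2+4$ whenever $\|w\|_X=N/2$. So $\|T\|\le1+8/N$. Finally let $N\to\infty$, and pass to a subsequence along which $g$ and $T$ converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If one of the unit balls $B_X,B_Y$ is a parallelogram, then so is the other by Lemma~\ref{l:K4}, and the planes are isometric. Suppose that neither is. Define
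\[
\alpha(X)=\min_g\frac{\area(B_X)}{|g|},
\]
where $g$ ranges over the hexagons in $X$, and define $\alpha(Y)$ in the same way.

By Lemma~\ref{l:good}, there is a sequence of good hexagons in $Y$ converging to a hexagon $h$ with $|h|$ maximal. Apply Lemma~\ref{l:contract} to each of them, and pass to a limit along a subsequence. This gives a linear map $T$ with $TB_X\subseteq B_Y$ which takes a hexagon $g$ of $X$ onto~$h$. Since $|\det T|=|h|/|g|$, we have
\[
\alpha(X)\le\frac{\area(B_X)}{|g|}=\frac{\area(TB_X)}{|h|}\le\frac{\area(B_Y)}{|h|}=\alpha(Y).
\]
Exchanging $X$ and $Y$ gives $\alpha(Y)\le\alpha(X)$, so equality holds throughout. The convex bodies $TB_X\subseteq B_Y$ then have the same area, and so they coincide. Thus $T$ is a linear isometry.
\end{proof}

\section{Final remarks}

The planes $\ell_p^2$ are pairwise non-isometric, apart from $\ell_1^2$ and~$\ell_\infty^2$. By Theorem~\ref{t:main}, no other two exponents give the same flow number on every graph. This rules out any further duality $\phi_{2,p}=\phi_{2,q}$ valid for all graphs, including the one between conjugate exponents discussed in \cite[Section~5.2]{LLLS}. We end with some questions.

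\begin{itemize}
\item Do unit flows alone distinguish any two non-isometric planes? Theorem~\ref{t:unit} shows that they do unless both unit circles contain a segment of length~$1$. In the remaining case our proof uses flow numbers slightly larger than~$2$.
\item Can the assumption on $Y$ in Theorem~\ref{t:unit} be weakened so that it excludes only parallelograms, with the graph allowed to depend on~$Y$? We do not expect it to be removable. Li, Li, Luo and Su \cite[Conjecture~6.1]{LLLS2} conjecture that a unit flow in $\ell_2^2$ forces a nowhere-zero $4$-flow, and hence a unit flow in~$\ell_\infty^2$.
\item Does Theorem~\ref{t:main} remain true for planar graphs, or for cyclically $4$-edge-connected cubic graphs?
\item How small can a counterexample to Conjecture~\ref{c:uni} be? We have made no attempt to reduce the size of $G_{200}(\ell_2^2)$.
\end{itemize}

\end{document}
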